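\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newenvironment{pf}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}
\begin{document}

\title{How Does the Universe Cross a Pressure Singularity in $F(R)$ Gravity, and What Does the Crossing Change?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that a pressure singularity $70-150\,$Myrs ago abruptly changed the gravitational constant of $F(R)$ gravity, eased the $H_0$ tension and deformed the orbits of the Earth and the Moon. Such singularities have, however, been regarded as a breakdown of predictability in $F(R)$ gravity. We solve the crossing problem for flat homogeneous cosmologies in all ghost-free and tachyon-free models. A pressure singularity can be crossed if and only if $F(R)$ approaches the Einstein-Hilbert form, with a cosmological constant, at infinite curvature. The continuation is unique, and it is the common limit of all stable high-curvature regularizations. The function $F_R$ is continuous, while the Hubble rate generically jumps according to the model-independent law $H_-H_+=H_\Lambda^2$, where $H_\Lambda$ is the $\Lambda$CDM rate. For dark energy models we find a monotonic quantity which bounds a late jump by the state of the early Universe. A jump to $8\%$ above $H_\Lambda$ requires the expansion rate at recombination to differ from $\Lambda$CDM by a factor larger than $2.5$. Finally, we prove a sharp non-perturbative bound on the deformation of Kepler ellipses, which limits the change of the Earth's eccentricity to $2\times10^{-11}$.
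\end{abstract}

\maketitle

\section{Introduction}

The distance ladder gives a value of $H_0$ about $8\%$ higher than the one inferred from the Cosmic Microwave Background \cite{Planck,Riess}. One suggested remedy is a rapid change of the effective gravitational constant at redshift $z\simeq0.01$ \cite{Marra}. Odintsov and Oikonomou \cite{OO} proposed that the cause was a passage through a pressure singularity. They argued that $F(R)$ gravity can realize this passage while respecting the strong energy condition, and that its effective gravitational constant then blows up. Building on Ref.~\cite{Peri}, they also showed numerically that elliptic orbits are deformed. The scenario was pursued in Refs.~\cite{OTR,BDL}; see Ref.~\cite{review} for a review. In Ref.~\cite{OO} the scale factor is prescribed on both sides of the singularity, and no solution of the $F(R)$ equations is constructed.

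It is known that $F(R)$ dark energy models \emph{reach} such singularities \cite{Frolov,AB,NO,ABS}. The difficulty is what happens next. Appleby, Battye and Starobinsky \cite{ABS} obtained the local form of the scale factor and concluded that the field equations do not relate the two sides, so that predictability is lost. They removed the singularity with an $R^2$ term, and noted that a resolution by new physics need not be universal. In a study of reheating in one $R^2$-corrected model, Motohashi and Nishizawa \cite{MN} approximated the reflections of the scalaron as instantaneous and found a discontinuous Hubble rate. This is the closest precursor of our junction law that we know. The usual junction conditions of $F(R)$ gravity \cite{DSS,Seno} assume finite curvature on both sides and do not apply.

In this paper we prove that the field equations do determine the crossing, and that the result does not depend on the regularization (Theorems \ref{t1}--\ref{t3}). We then use this solution to examine the effects proposed in Ref.~\cite{OO}. The gravitational constant does not blow up. The Hubble rate jumps, by an amount which the early Universe restricts (Theorem \ref{t4}). The orbits are deformed, by an amount which we bound optimally (Theorem \ref{t5}).

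Throughout, the background is the flat Friedmann-Robertson-Walker (FRW) spacetime,
\begin{equation}\label{frw}
ds^2=-dt^2+a(t)^2d\bm{x}^2\,,\qquad H=\frac{\dot a}{a}\,,\qquad R=6\big(\dot H+2H^2\big)\,.
\end{equation}
The matter consists of dust and radiation, so that $\rho=\rho_m+\rho_r>0$, $p=\rho_r/3$, $\rho_m\propto a^{-3}$ and $\rho_r\propto a^{-4}$.

\section{The Passage through a Pressure Singularity in $F(R)$ Gravity and its Physical Imprints}

Finite-time singularities are classified through $a$, $\rho_{\rm eff}=3H^2/\kappa^2$ and $p_{\rm eff}=-(2\dot H+3H^2)/\kappa^2$, where $\kappa^2=8\pi G$ \cite{NOT}. All three diverge for Type I, the last two for Type III, and only higher derivatives of $H$ for Type IV. At a Type II or pressure singularity \cite{Barrow}, only $p_{\rm eff}$ diverges. Accordingly, by a pressure singularity we mean a finite time $t_s$ near which $H$ is bounded and $R$ is not. The example used in Ref.~\cite{OO} behaves as
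\begin{equation}\label{ansatz}
a\simeq a_s\big(1+H_s\tau+c|\tau|^\alpha\big)\,,\qquad \tau=t-t_s\,,\qquad 1<\alpha<2\,.
\end{equation}
We shall not assume this form.

Consider the action $\frac{1}{2\kappa^2}\int d^4x\sqrt{-g}\,F(R)+S_m$. We take $F$ smooth on an open interval and \emph{stable}, meaning $F_R>0$ and $F_{RR}>0$. Define
\begin{equation}
\phi=F_R\,,\qquad V(\phi)=\tfrac12\big(RF_R-F\big)\,,\qquad\text{so that}\quad \frac{dV}{d\phi}=\frac R2\,.
\end{equation}
The field equations and their trace are
\begin{align}
3\phi H^2+3H\dot\phi&=\kappa^2\rho+V\,,\label{fried}\\
\ddot\phi-H\dot\phi+2\phi\dot H&=-\kappa^2(\rho+p)\,,\label{ray}\\
3\ddot\phi+9H\dot\phi&=\kappa^2\rho_m+4V-\phi R\,.\label{trace}
\end{align}
While $\phi$ lies in the range of $F_R$, Eq.~(\ref{ray}) and $\dot H=R(\phi)/6-2H^2$ form a smooth system of ordinary differential equations, with Eq.~(\ref{fried}) as a constraint. We call its solutions \emph{regular}.

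We shall use the variable $\Pi=\dot\phi+2H\phi$. It is proportional to the Einstein frame Hubble rate, and it is familiar from studies of oscillating backgrounds \cite{Ema}. In terms of $\Pi$, Eqs.~(\ref{ray}) and (\ref{fried}) become
\begin{align}
&\dot\phi=\Pi-2H\phi\,,\qquad \dot\Pi=3H\dot\phi-\kappa^2(\rho+p)\,,\label{lin}\\
&\dot\phi^2=\Pi^2-\tfrac43\phi\,(\kappa^2\rho+V)\,.\label{con}
\end{align}
The system (\ref{lin}) is linear in $(\phi,\Pi)$ and contains neither $\dot H$ nor the function $F$. If $|H|\le H_m$, then $\mathcal A=|\Pi|+2H_m|\phi|$ obeys $|\dot{\mathcal A}|\le5H_m\mathcal A+\kappa^2(\rho+p)$. Gronwall's inequality gives
\begin{equation}\label{gron}
|\dot\phi(t)|\le\mathcal A(t)\le\Big[\mathcal A(t_0)+\kappa^2\int_{t_0}^t(\rho+p)\,dt'\Big]e^{5H_m(t-t_0)}\,.
\end{equation}
Thus $\phi$ and $\Pi$ are Lipschitz up to a pressure singularity. Since the bound does not involve $F$, no smoothing of the singularity with bounded $H$ can produce a step in $\phi$ or $\Pi$.

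This motivates the following definition. A \emph{crossing solution} consists of locally Lipschitz functions $a>0$, $\phi$ and $\Pi$ such that
\begin{itemize}
\item Eqs.~(\ref{lin}) and (\ref{con}) hold almost everywhere;
\item the solution is regular whenever $\phi$ lies in the range of $F_R$, and the remaining instants have measure zero.
\end{itemize}
The first condition says that Eqs.~(\ref{fried}) and (\ref{ray}) hold as distributions, with no surface layer of matter. We do not assume that $H$ is continuous.

\subsection{Which models admit a crossing}

\begin{theorem}\label{t1}
Suppose that a regular solution of a stable model ends in a pressure singularity. Then $R\to\sigma\infty$, with $\sigma=+1$ or $-1$, and $\phi$ tends to a finite limit $\phi_*\ge0$. If $\phi_*=0$, no crossing solution continues it. If $\phi_*>0$, there is a constant $\Lambda$ such that
\begin{equation}\label{asym}
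F(R)=\phi_*R-2\Lambda+o(1)\qquad\text{as }R\to\sigma\infty\,.
\end{equation}
\end{theorem}

\begin{pf}
By Eq.~(\ref{gron}), $\phi$ has a finite limit. Since $R$ is a monotonic function of $\phi$ and is unbounded, $R\to\sigma\infty$.

Suppose that $\phi_*=0$ and that a crossing solution exists. Since $d(a^2\phi)/dt=a^2\Pi$, the function $a^2\phi\ge0$ is $C^1$. It vanishes at $t_s$, so $\Pi(t_s)=0$. Then $\dot\phi\to0$, and Eq.~(\ref{lin}) gives $\dot\Pi<0$ near $t_s$. This makes $t_s$ a strict maximum of $a^2\phi$, a contradiction.

Now let $\phi_*>0$. By Eq.~(\ref{fried}) $V$ is bounded, and it is monotonic in $\phi$ near $\phi_*$. It therefore has a finite limit $\Lambda$. Put
\begin{equation}\label{xW}
x=\sigma(\phi_*-\phi)\ge0\,,\qquad W(x)=\Lambda-V=\frac12\int_0^x|R|\,dx'\,.
\end{equation}
Since $|R|$ decreases with $x$, we have $x|R|\le2W\to0$. Hence $F=\phi_*R-x|R|-2V$ has the form (\ref{asym}).
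\end{pf}

Conversely, suppose that a stable $F$ obeys Eq.~(\ref{asym}) with $\phi_*>0$. Convexity gives $F_R\to\phi_*$. Moreover, $x|R|/2$ is at most the change of the $o(1)$ term between $R/2$ and $R$, so $x|R|\to0$ and $V\to\Lambda$. Thus Eq.~(\ref{xW}) holds again. The function $W$ is concave, with
\begin{equation}\label{Wprop}
W\to0\,,\qquad W/x\to\infty\qquad\text{as }x\to0\,.
\end{equation}
That the singular point of such models lies at finite field distance and finite potential was observed in Refs.~\cite{Frolov,ABS}. The next theorem shows that all of these models can be crossed.

\begin{theorem}\label{t2}
Let $F$ be stable and obey Eq.~(\ref{asym}) with $\phi_*>0$. Choose $t_s$, $a_s>0$ and $\Pi_s$ such that
\begin{equation}\label{v}
v^2\equiv\Pi_s^2-\tfrac43\phi_*(\kappa^2\rho_s+\Lambda)\ge0\,,\qquad v\ge0\,,
\end{equation}
where $\rho_s=\rho(a_s)$. Near $t_s$ there is exactly one crossing solution with $(a,\phi,\Pi)=(a_s,\phi_*,\Pi_s)$ at $t_s$. It has an isolated pressure singularity at $t_s$, with $R\to\sigma\infty$ on both sides. The limits $H_\pm=H(t_s\pm0)$ exist and obey
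\begin{equation}\label{junction}
\boxed{\;H_+-H_-=\frac{\sigma v}{\phi_*}\,,\qquad H_-H_+=H_\Lambda^2(a_s)\,,\qquad H_\Lambda^2\equiv\frac{\kappa^2\rho+\Lambda}{3\phi_*}\;}
\end{equation}
Every regular solution ending in a pressure singularity with $\phi\to\phi_*$ is the earlier half of one of these solutions. It therefore has a unique continuation.
\end{theorem}

\begin{pf}
\emph{(i) The singular instant is isolated.} Take any crossing solution with the given data. Near $t_s$ the quantities $H$, $\dot\phi$ and $V$ are bounded, so Eq.~(\ref{trace}) gives
\begin{equation}\label{convex}
\ddot x=\tfrac13\phi|R|+O(1)\ge1
\end{equation}
wherever $x$ is positive and small. If $x$ had a second zero near $t_s$, there would be an interval on which $x$ is positive and convex and at whose ends it vanishes. This is impossible. Hence $x>0$ for small $\tau\ne0$, and convexity shows that $\dot x$ has the sign of $\tau$. We may therefore use $x$ as the independent variable on each side.

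\emph{(ii) Integral equations.} Let $B=\Pi^2-\frac43\phi(\kappa^2\rho+\Lambda)$. From Eq.~(\ref{lin}) and $\dot\rho=-3H(\rho+p)$ we find
\begin{equation}\label{Bdot}
\dot B=\Gamma\dot\phi\,,\qquad \Gamma=6H\Pi-2\kappa^2(\rho+p)-\tfrac43(\kappa^2\rho+\Lambda)\,.
\end{equation}
Write $B=v^2+x\,b(x)$, and let the upper and lower signs refer to $\tau>0$ and $\tau<0$. Equation (\ref{con}) gives
\begin{equation}\label{D}
\dot x=\pm\sqrt D\,,\qquad D=v^2+xb+\tfrac43\phi W\,,\qquad H=\frac{\Pi\pm\sigma\sqrt D}{2\phi}\,.
\end{equation}
With $\phi=\phi_*-\sigma x$ and $\dot\phi=\mp\sigma\sqrt D$, the solution must satisfy
\begin{equation}\label{fix}
a=a_s\pm\int_0^x\frac{aH}{\sqrt D}\,dx'\,,\qquad
\Pi=\Pi_s\pm\int_0^x\frac{3H\dot\phi-\kappa^2(\rho+p)}{\sqrt D}\,dx'\,,\qquad
b=-\frac\sigma x\int_0^x\Gamma\,dx'\,.
\end{equation}

\emph{(iii) Contraction.} Let $K$ bound $|\Gamma|$ for $|a-a_s|\le a_s/2$, $|\Pi-\Pi_s|\le1$, $|\phi-\phi_*|\le\phi_*/2$ and $0\le D\le v^2+1$. Consider continuous functions $(a,\Pi,b)$ on $(0,x_1]$ which obey the first two of these inequalities and $|b|\le K$, with the supremum norm. For small $x_1$, Eq.~(\ref{Wprop}) gives $x\le D\le v^2+1$, even if $v=0$. Hence
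\begin{equation}
D^{-1/2}\le x^{-1/2}\,,\qquad|\partial_bD^{-1/2}|\le\tfrac12x^{-1/2}\,,\qquad|\partial_bD^{1/2}|\le\tfrac12x^{1/2}\,.
\end{equation}
The first two integrals in Eq.~(\ref{fix}), and their Lipschitz constants in $(a,\Pi,b)$, are therefore $O(\sqrt{x_1})$. The third expression is bounded by $K$. Its Lipschitz constant is $O(1)$ in $(a,\Pi)$ and $O(\sqrt{x_1})$ in $b$. So for small $x_1$ the map (\ref{fix}) preserves our set of functions, and its second iterate is a contraction. It has a unique fixed point. By (i) and (ii), every crossing solution coincides with this fixed point near $t_s$.

\emph{(iv) The fixed point is a solution.} Define $\tau=\pm\int_0^xD^{-1/2}dx'$, which converges because $D\ge x$. Then $\dot a=aH$ and Eq.~(\ref{lin}) hold. By Eq.~(\ref{Bdot}), $v^2+xb$ and $B$ have the same derivative and the same initial value, so Eq.~(\ref{con}) holds too. Differentiating the equivalent Eq.~(\ref{fried}) and using Eq.~(\ref{lin}), we get
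\begin{equation}
\dot\phi\,\Big[3\big(\dot H+2H^2\big)-\frac{dV}{d\phi}\Big]=0\,.
\end{equation}
Since $\dot\phi\neq0$ for $\tau\ne0$, the Ricci scalar of the metric equals $R(\phi)$, and the solution is regular there.

As $x\to0$, Eq.~(\ref{D}) gives $H_\pm=(\Pi_s\pm\sigma v)/(2\phi_*)$, which implies Eq.~(\ref{junction}). Finally, a regular solution ending in the singularity has limits $a_s$ and $\Pi_s$ by Eq.~(\ref{gron}), and they obey Eq.~(\ref{v}) by Eq.~(\ref{con}). Steps (i)--(iii) apply to it on the side $\tau<0$.
\end{pf}

The junction law has a simple meaning. At $\phi=\phi_*$ the Friedmann equation is the quadratic $3\phi_*H^2-3\Pi_sH+\kappa^2\rho_s+\Lambda=0$, whose coefficients are continuous. The field $\phi$ cannot pass $\phi_*$, so it turns back and $H$ moves to the other root. For $v>0$ \emph{no} continuation with continuous $H$ exists. Predictability is recovered by dropping the continuity of $\dot a$, which is built into the expansions of Ref.~\cite{ABS}.

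As an example, let $F=\phi_*R-2\Lambda+C|R|^{-n}$ at large $\sigma R$, with $C,n>0$. For $\sigma=+1$ this is the leading form of the Hu-Sawicki and Starobinsky models \cite{HS,Star}. Then $x=nC|R|^{-n-1}$ and $W\propto x^{n/(n+1)}$. The identity $d(a^2\phi)/dt=a^2\Pi$ gives
\begin{equation}
a=a_s\Big[1+\frac{\Pi_s\tau+\sigma x}{2\phi_*}+O(\tau^2)\Big]\,.
\end{equation}
There are two cases.
\begin{itemize}
\item For $v>0$, which is the generic case, $x\simeq v|\tau|$. The scale factor has a corner, and $|R|\propto|\tau|^{-1/(n+1)}$.
\item For $v=0$, we have $\dot x^2\simeq\frac43\phi_*W$, so $x\propto|\tau|^\alpha$ with $\alpha=2(n+1)/(n+2)$, with the same coefficient on both sides.
\end{itemize}
The incoming exponents agree with those of Refs.~\cite{ABS} and \cite{NO}, respectively. The second case realizes Eq.~(\ref{ansatz}) as a two-sided solution with matter, for any $1<\alpha<2$, with $n=2(\alpha-1)/(2-\alpha)$ and ${\rm sign}\,c=\sigma$. It occurs only on the boundary of the set of data (\ref{v}).

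The energy conditions are also decided. On both sides, $\rho_{\rm eff}+p_{\rm eff}$ and $\rho_{\rm eff}+3p_{\rm eff}$ tend to $-\sigma\infty$. The strong energy condition thus holds near the singularity if and only if $\sigma=-1$. It is violated at the high-curvature singularity of the dark energy models.

\subsection{Independence of the regularization}

We now show that the crossing solution is what one obtains when the singularity is removed by high-curvature physics. Let $F_\epsilon$ be smooth and defined on the same interval as $F$, and suppose that
\begin{equation}\label{reg}
F_{\epsilon,RR}>0\,,\qquad F_\epsilon\to F\ \text{in $C^2$ on compact sets as }\epsilon\to0\,,\qquad V_\epsilon\to+\infty\ \text{as }R\to\sigma\infty\,.
\end{equation}
The standard choice $F_\epsilon=F+\epsilon R^2$ \cite{ABS} qualifies. The argument below is of the kind used for penalty approximations of elastic impacts \cite{Schatz}.

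\begin{theorem}\label{t3}
Take a crossing solution of Theorem \ref{t2}, and regular solutions of the models (\ref{reg}) whose data $(a,H,\phi,\Pi)$ converge to its data at an instant shortly before $t_s$. For small $\epsilon$ these solutions remain regular on a fixed neighborhood of $t_s$. There $(a_\epsilon,\phi_\epsilon,\Pi_\epsilon)$ converges uniformly to the crossing solution, and $H_\epsilon\to H$ for $t\ne t_s$.
\end{theorem}

\begin{pf}
Fix a small $d<\phi_*/2$ such that $\sigma R>0$ for $0<x\le2d$. Consider the box $|a-a_s|\le a_s/2$, $|\Pi-\Pi_s|\le1$, $|x|\le d$. Below, $C_0$ denotes constants independent of $\epsilon$.

For small $\epsilon$, $V_\epsilon$ increases with $\sigma\phi$ in the box, so $V_\epsilon\ge-C_0$ there. Equation (\ref{con}) then gives both $|\dot\phi_\epsilon|\le C_0$ and $V_\epsilon\le C_0$. The first bound also controls $H_\epsilon$ and $\dot\Pi_\epsilon$. The second keeps $R_\epsilon$ finite, by Eq.~(\ref{reg}). A solution starting in the box of half the size therefore stays regular, and in the full box, for a time $2T$ independent of $\epsilon$.

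Choose $t_0\in(t_s-T,t_s)$ at which the crossing solution is inside the smaller box. By continuous dependence, the data converge at $t_0$. By the Arzel\`a-Ascoli theorem, every sequence $\epsilon\to0$ has a subsequence along which $(a_\epsilon,\phi_\epsilon,\Pi_\epsilon)$ converges uniformly on $[t_0,t_0+2T]$ to a Lipschitz limit. We show that this limit is a crossing solution.

First, $V_\epsilon$ is convex in $\phi$. Its tangent at $R=\sigma N$ and the bound $V_\epsilon\le C_0$ give, in the limit, $\sigma[\phi-F_R(\sigma N)]\le C_0/N$ for all large $N$. Hence $x\ge0$.

Second, by Eq.~(\ref{trace}) there is an $N$ such that $\ddot x_\epsilon\ge1$ whenever $|R_\epsilon|\ge N$. For small $\epsilon$ this includes all instants with $x_\epsilon<x_2$, where $x_2=\frac12|\phi_*-F_R(\sigma N)|$. The limit is thus strictly convex wherever $x<x_2$, and its zeros are isolated.

Third, on compact time intervals where $x>0$ the regular equations converge, and Eq.~(\ref{trace}) bounds $\ddot\phi_\epsilon$. There $\dot\phi_\epsilon$ and $H_\epsilon$ converge uniformly, and the limit is regular.

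Dominated convergence in the integrated form of Eq.~(\ref{lin}) now shows that the limit is a crossing solution. By Theorem \ref{t2} it is the given one. As this holds for every subsequence, the whole family converges.
\end{pf}

\subsection{The gravitational constant and the $H_0$ tension}

Ref.~\cite{OO} uses the sub-horizon expression \cite{Tsuji}
\begin{equation}\label{geff}
G_{\rm eff}=\frac{G}{\phi}\Big[1+\frac{\beta}{1+3\beta}\Big]\,,\qquad\beta=\frac{k^2}{a^2}\frac{F_{RR}}{F_R}\,.
\end{equation}
In a stable model $G/\phi\le G_{\rm eff}\le4G/(3\phi)$. At a crossing $\phi$ is Lipschitz and tends to $\phi_*>0$, so $G_{\rm eff}$ cannot blow up. If $F_{RR}\to0$, as in the example above, then $G_{\rm eff}\to G/\phi_*$ from both sides at every fixed $k$, and there is no step either.

The jump of $H$ may look more promising, because for $\sigma=+1$ it is upward and gives $H_+>H_\Lambda$. To find how large it can be, take $\sigma=+1$, $\phi_*=1$ and $\Lambda>0$. Consider a time interval on which
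\begin{equation}\label{hyp}
H>0\,,\qquad R\ge0\,,\qquad V\ge0\,,\qquad\kappa^2\rho_m\ge\tfrac25\Lambda\,,\qquad\text{and}\quad V\ge\tfrac23\Lambda\ \ \text{whenever}\ \ \kappa^2\rho_m\le4\Lambda\,.
\end{equation}
These conditions are mild, since $V=\Lambda$ in $\Lambda$CDM. For $\Omega_m=0.3$ the fourth holds up to the present, and the last concerns only $z\lesssim1.1$. For $F=R-2\Lambda+CR^{-n}$, the conditions on $R$ and $V$ hold in the whole stable domain if $(nC)^{1/(n+1)}\le2n\Lambda/[3(n+1)]$. For $n=1$ it suffices that $1-F_R\le5\times10^{-3}$ at the present $\Lambda$CDM curvature.

Scalaron oscillations are known to grow toward the past \cite{Star,AB,ABS}. The following exact statement needs no linearization or averaging, and it holds across any number of singularities.

\begin{theorem}\label{t4}
Let $g=(\kappa^2\rho_m+4\Lambda)/3$. Along a crossing solution obeying Eq.~(\ref{hyp}), the quantity
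\begin{equation}\label{J}
J=\frac ag\Big[\Big(H+\frac{\kappa^2\rho+V}{3H}\Big)^2-4H_\Lambda^2\Big]+2a(1-F_R)
\end{equation}
is continuous and non-increasing. At a singularity it equals $a_s(H_+-H_-)^2/g(a_s)$. Consequently, at every earlier regular instant of the interval,
\begin{equation}\label{bound}
\boxed{\;\frac ag\Big(H-\frac{H_\Lambda^2}{H}\Big)^2+2a(1-F_R)\;\ge\;\frac{a_s(H_+-H_-)^2}{g(a_s)}\;}
\end{equation}
\end{theorem}

\begin{pf}
Use $a$ as the time variable, denote $d/da$ by a prime, and define
\begin{equation}
h=a^2H\,,\qquad\xi=ax\,,\qquad Q=a^4H_\Lambda^2\,,\qquad w(a,\xi)=\tfrac13a^4W(\xi/a)\,.
\end{equation}
Then $Q'=a^3g$ and $Q''=3qQ'/a$, where $q=4\Lambda/(\kappa^2\rho_m+4\Lambda)<1$. Equations (\ref{fried}) and (\ref{frw}) become
\begin{equation}\label{ham}
\xi'=u\equiv1-\frac{Q-w}{h^2}\,,\qquad h'=\frac{\partial_\xi w}{h}\,.
\end{equation}
Note that $w\ge0$ and $u<1$ by Eq.~(\ref{hyp}). Put $S=h+(Q-w)/h=h(2-u)$. Equation (\ref{ham}) gives $S'=(Q'-\partial_aw)/h$. Furthermore,
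\begin{equation}\label{I}
Q'J=S^2-4Q+2Q'\xi=h^2u^2-4w+2Q'\xi\,.
\end{equation}
At a singularity $w=\xi=0$, and the junction law gives $Q=h_-h_+$. So $S=h_-+h_+$ on both sides. Thus $J$ is continuous and has the stated value.

Between singularities, the first form in Eq.~(\ref{I}) gives $(Q'J)'=2Q''\xi-2(2-u)\partial_aw$. Subtracting $Q''J$, taken from the second form, we obtain
\begin{equation}
Q'J'=-2(2-u)\,\partial_aw-\frac{3q}{a}\big(h^2u^2-4w\big)\,.
\end{equation}
Concavity gives $x\,dW/dx\le W$, so $\partial_aw=\frac13a^3(4W-x\,dW/dx)\ge3w/a$. Therefore
\begin{equation}\label{Jp}
Q'J'\le-\frac3a\Big[qh^2u^2-2wu+4(1-q)w\Big]\,.
\end{equation}
The bracket is non-negative if $u\le2(1-q)$. Otherwise $0<u<1$ and $q>1/2$, so that $m=\kappa^2\rho_m/\Lambda$ lies in $[2/5,4)$ and $V\ge2\Lambda/3$. Then $w\le a^4\Lambda/9$ and $h^2>Q-w\ge a^4\Lambda(m+2/3)/3$. It follows that
\begin{equation}
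4q(1-q)h^2\ge\frac{a^4\Lambda}{3}\,\frac{16m(m+2/3)}{(m+4)^2}\ge\frac{a^4\Lambda}{3}\,\frac{128}{363}>w\,,
\end{equation}
where we used that the function of $m$ is increasing. The bracket in Eq.~(\ref{Jp}), as a quadratic in $u$, then has a non-positive discriminant. So $J'\le0$ in all cases.

Finally, $0\le\kappa^2\rho+V\le3H_\Lambda^2$, so $J$ is at most the left side of Eq.~(\ref{bound}).
\end{pf}

Let us apply this to the scenario of Ref.~\cite{OO}. Take $\Omega_m=0.3$, $\Omega_\Lambda=0.7$, matter-radiation equality at $1+z=3400$, and $0.98\le a_s\le1$. Put $\delta=(H_+-H_-)/H_\Lambda(a_s)$. At the singularity $g/H_\Lambda^2\le3.1$. At recombination, $a=1/1100$, we have $H_\Lambda^2/g<1.33$. If Eq.~(\ref{hyp}) holds between these times, then $y=H/H_\Lambda$ and $F_R$ at recombination satisfy
\begin{equation}\label{num}
1.33\,\big(y-y^{-1}\big)^2+2(1-F_R)\ge347\,\delta^2\,.
\end{equation}
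To reach $H_+=1.08H_\Lambda$, the junction law requires $\delta=1.08-1/1.08\simeq0.154$. Since $F_R>0$, Eq.~(\ref{num}) then forces $y>2.5$ or $y<0.4$. Conversely, if $y$ and $F_R$ are within $10\%$ of unity at recombination, then $\delta<0.028$ and $H_+$ exceeds $H_\Lambda$ by at most $1.4\%$.

Two further consequences follow. First, $u<1$ means that $aF_R$ increases. After the singularity we thus have $1\le1/F_R\le a/a_s$, so even the gradual drift of $G/F_R$ since $z\simeq0.01$ is at most $1\%$.

Second, a late singularity with a jump has predecessors whenever the curvature was large. Let $j>0$ be the right side of Eq.~(\ref{bound}). At earlier times Eq.~(\ref{I}) gives $\dot\xi^2\ge ag(j-2\xi)$, while $xR\le2W\le2\Lambda$ gives $\xi\le2\Lambda a/R$. So if $R\ge8\Lambda a/j$ at some instant, then $\xi\le j/4$. Followed in the time direction in which it decreases, $\xi$ moves with speed at least $\sqrt{agj/2}$, until it vanishes or the interval ends. For $\delta=0.01$ the $\Lambda$CDM curvature exceeds this threshold at all $z>30$. The solution can then attain that curvature only on its way into or out of another singularity.

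\subsection{The deformation of bound orbits}

As in Refs.~\cite{OO,Peri,NP}, consider a test particle orbiting a mass $M$, with constant $\mu=GM$,
\begin{equation}\label{orb}
\ddot{\bm r}=-\frac{\mu\bm r}{r^3}+\frac{\ddot a}{a}\,\bm r\,.
\end{equation}
With $\bm P=\dot{\bm r}-H\bm r$, this becomes $\dot{\bm P}=-H\bm P-\mu\bm r/r^3$, which involves only $H$. The orbit is therefore continued uniquely through a singularity, and a jump of $H$ gives the kick $\Delta\dot{\bm r}=(H_+-H_-)\bm r$. Such kicks were studied in Ref.~\cite{PCPA} for a sign-switching cosmological constant, and were found to be weak. The negligible effect of a smooth expansion is known from perturbation theory \cite{MMS}. We seek a bound valid for every history and every ellipse.

Let $H$ have bounded variation. This holds for crossing solutions, since $H$ is bounded and is monotonic on each side of a singularity. Define the tidal impulse $d\nu=dH+H^2dt$, which is $(\ddot a/a)dt$ with the jumps included, and its total size $\mathcal N=\int_{t_1}^{t_2}|d\nu|$. Let $L>0$ be the conserved angular momentum per unit mass, and let $e$ be the osculating eccentricity.

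\begin{theorem}\label{t5}
Let $\Phi(e)=\frac12\big(\arcsin e+e\sqrt{1-e^2}\big)$ and $e_i=e(t_i)$. If $\Phi(e_1)+L^3\mathcal N/\mu^2<\pi/4$, the orbit remains elliptic on $[t_1,t_2]$, and
\begin{equation}\label{ecc}
\big|\Phi(e_2)-\Phi(e_1)\big|\le\frac{L^3}{\mu^2}\,\mathcal N\,.
\end{equation}
Neither the coefficient $L^3/\mu^2$ nor the threshold $\pi/4$ can be improved.
\end{theorem}

\begin{pf}
The energy $E=\dot{\bm r}^2/2-\mu/r$ obeys $dE=(\bm r\cdot\dot{\bm r})\,d\nu$. This also holds across a jump, if the kick is applied gradually at fixed $\bm r$. We have $e^2=1+2EL^2/\mu^2$ and, for $E<0$,
\begin{equation}\label{rv}
(\bm r\cdot\dot{\bm r})^2=2Er^2+2\mu r-L^2\le-\frac{\mu^2}{2E}-L^2=\frac{L^2e^2}{1-e^2}\,.
\end{equation}
Since $e\,de=L^2dE/\mu^2$, we find $|d\Phi|=\sqrt{1-e^2}\,|de|\le(L^3/\mu^2)|d\nu|$ wherever $e>0$. The set where $e=0$ contributes nothing to the variation of $e$, which is the modulus of the Runge-Lenz vector and is continuous along the interpolated path. Integration gives Eq.~(\ref{ecc}), and shows that $\Phi(1)=\pi/4$ is not reached.

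Equality holds in Eq.~(\ref{rv}) when $r$ equals the semi-major axis. Take $\ddot a=0$, except for many small upward jumps of $H$ at the instants when the particle passes this radius moving outward. As the size of the jumps tends to zero, equality is approached in Eq.~(\ref{ecc}), up to $e=1$.
\end{pf}

A circular orbit of frequency $\omega$ therefore cannot be dissociated unless $\mathcal N\ge\pi\omega/4$. This is the optimal rigorous counterpart of the estimate $\mathcal N\simeq\omega$ of Ref.~\cite{Peri}.

The impulse is controlled by the Hubble rate alone. If $R\ge0$ and all jumps are upward, as for the solutions of Theorem \ref{t4}, then $d\nu+H^2dt\ge0$. If instead the strong energy condition holds throughout, then $d\nu\le0$. In these two cases, respectively,
\begin{equation}\label{N}
\mathcal N\le H(t_2)-H(t_1)+3\int_{t_1}^{t_2}H^2dt\,,\qquad\qquad\mathcal N\le H(t_1)-H(t_2)\,,
\end{equation}
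whatever the number and the exponents of the singularities.

Suppose that $0<H\le100\,{\rm km\,s^{-1}Mpc^{-1}}$ during the last $300\,$Myrs. Then $\mathcal N<1.2\times10^{-10}\,{\rm yr}^{-1}$ in both cases. Since $L^3/\mu^2$ is at most the orbital period divided by $2\pi$, Eq.~(\ref{ecc}) gives
\begin{equation}
|\Delta e|_{\rm Earth}<2\times10^{-11}\,,\qquad|\Delta e|_{\rm Moon}<2\times10^{-12}\,.
\end{equation}
The apsidal distances $L^2/[\mu(1\pm e)]$ change by less than $3\,$m for the Earth and $1\,$mm for the Moon. A visible deformation, like the one plotted in Ref.~\cite{OO}, requires an impulse comparable to the orbital frequency. For the Earth this frequency is about $10^{11}H_0$.

\section{Conclusions}

We have shown that the Universe can pass through a pressure singularity in stable $F(R)$ gravity exactly when $F$ has the asymptotic form (\ref{asym}) with $\phi_*>0$. The passage is deterministic, and all the regularizations (\ref{reg}) converge to it. In the homogeneous setting this settles the questions of predictability and universality raised in Ref.~\cite{ABS}. It also supplies the solutions that were assumed in Ref.~\cite{OO}, for every exponent $1<\alpha<2$. These are limiting cases, however. Generically the Hubble rate jumps, with $H_-H_+=H_\Lambda^2$.

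The physical consequences differ from those anticipated in Ref.~\cite{OO}. The effective gravitational constant stays finite, and in the standard models it is continuous. The strong energy condition holds only for singularities at negative curvature. Under the conditions (\ref{hyp}), a jump of the size of the $H_0$ tension is incompatible with an approximately standard recombination epoch. The deformation of the orbits of the Earth and the Moon is far too small to affect tides or climate.

Our theorems concern flat FRW backgrounds. The statements on $G_{\rm eff}$ and on orbits use Eqs.~(\ref{geff}) and (\ref{orb}), which are the approximations adopted in Ref.~\cite{OO}. The numbers following Eq.~(\ref{num}) are consequences of an inequality and not a fit to data. We have not treated the propagation of inhomogeneous perturbations through the singularity, or the response of the scalaron inside screened bodies. The unique background constructed here makes it possible to pose both problems.

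\end{document}
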